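\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\theoremheaderfont{\scshape}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{defproposition}[definition]{Definition-Proposition}
\newenvironment{proof}{\par\noindent\emph{Proof:} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbf{K}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Hb}{\overline{\mathfrak{H}}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\LL}{\mathfrak{l}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Der}{\mathrm{Der}}

\begin{document}
\title{\scshape Vector Field Twisting for Arbitrary Star Products}
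\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
A Drinfeld twist quantizes a space together with its symmetry algebra. Twists built from vector fields, however, miss many star products, among them those of the symplectic two-sphere and of the space with $su(2)$ commutation relations. We enlarge the enveloping algebra of vector fields to a connected Hopf algebra $\HH$ over the ground field. It acts on the commutative algebra of functions and has no primitive elements besides the vector fields. We prove that every star product on a manifold or a smooth affine variety is induced by a Drinfeld twist of this one Hopf algebra, and that the twist is unique up to gauge equivalence. Hence every classical Lie algebra action extends to a quantum symmetry of every star product. For canonical, Lie-type and quadratic commutation relations, the affine vector fields suffice as primitive elements. For all Lie-type spaces we give the twist and the twisted coproducts in closed form.

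\section{Introduction}

Suppose that a Lie algebra $\g$ acts on a commutative algebra of functions $A$, and that $A$ is deformed by a star product. One would like to deform the symmetry along with it. Koch \cite{Koch} proposed to map $U(\g)$ into a Hopf algebra of vector fields and to read the star product as a twist of that larger algebra. His Hopf algebra $\W$ is generated by $\partial_j$ and $x_i\partial_j$, so it is the enveloping algebra of $igl(n)$, and he worked out two abelian twists. The enveloping algebra of all vector fields is used in the same way in noncommutative gravity \cite{ADMW}. The difficulty is that associativity of a star product is an equation in a tensor product over $A$, whereas the cocycle condition of a twist is an equation in a tensor product over the ground field. The second is much stronger. Remm and Markl \cite{RM} showed that, for smooth $A$, twists of $U(\Der A)$ give all deformations to first order. This fails at higher order. Bieliavsky, Esposito, Waldmann and Weber \cite{BEWW} proved that no twist of an enveloping algebra quantizes the symplectic two-sphere or a closed symplectic surface of higher genus, and further obstructions are given in \cite{DW}.

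Two known remedies weaken the notion of twist. Xu \cite{Xu} showed that every star product is a twist of the \emph{bialgebroid} of differential operators, where tensor products are taken over $A$. Meljanac and \v{S}koda \cite{MS} made this explicit for Lie-type spaces. Beggs and Majid \cite{BM2} use cochain twists, which lead to quasi-Hopf algebras. For true cocycles the closest result we know belongs to graded ring theory. Building on Raedschelders and Van den Bergh \cite{RV}, Huang, Nguyen, Ure, Vashaw, Veerapen and Wang \cite{HNUVVW} proved that Koszul Artin--Schelter regular algebras over an algebraically closed field with the same dimension and Hilbert series are 2-cocycle twists of each other, with respect to Manin's universal quantum groups. That theorem needs no formal parameter, but it is confined to quadratic algebras. It suggests that the assumption to give up is cocommutativity.

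We show that this removes every obstruction. We use a Hopf algebra $\HH\supset U(\Der A)$ that depends only on $A$. Our main result, Theorem \ref{main}, says that \emph{every star product on $A$ is induced by a Drinfeld twist of $\HH$, and gauge classes of twists correspond bijectively to equivalence classes of star products}. No assumption is made on the Poisson structure. In the terminology of \cite{GZ,RM}, every star product comes from a universal deformation formula. To our knowledge this was not known for any choice of Hopf algebras, even one depending on the star product. Although $\HH$ is not cocommutative, the twisted algebra contains a quantization of an ordinary enveloping algebra (Theorem \ref{limit}). For Lie-type spaces the twist is explicit (Theorem \ref{lie}).

The definition of $\HH$ uses known ideas. It is a connected part of Sweedler's universal measuring bialgebra \cite{Sweedler}, and it is the degree zero cohomology of a bar construction of Hochschild cochains, whose bialgebra structure goes back to \cite{GJ}. The new step is the computation of its cobar cohomology. It rests on the fact that polyvector fields of positive degree, with a unit adjoined, form a Koszul algebra over the \emph{ground field}. Koszulness is used to control a connected coalgebra in a similar way in \cite{PV}.

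Section 2 fixes the commutative data. Section 3 constructs $\HH$ and computes its cohomology, and Section 4 maps $U(\g)$ into it. The twists are constructed in Section 5. Section 6 treats Lie-type spaces and the example of $su(2)$.

\section{The Commutative Limit}

In this section we fix the undeformed data and recall the facts we need. The field $\K$ has characteristic zero, and unadorned tensor products are algebraic tensor products over $\K$. We treat three settings at once.
\begin{itemize}
\item[(S)] $A=C^\infty(M,\K)$ for a connected manifold $M$ of dimension $n$, with $\K=\mathbb R$ or $\mathbb C$.
\item[(R)] $A$ is the algebra of regular functions on a smooth irreducible affine variety of dimension $n$, for instance $\K[x_1,\dots,x_n]$.
\item[(L)] $A=\K[x_1,\dots,x_n]$, and only operators that do not raise the total polynomial degree are admitted.
\end{itemize}

\begin{definition}[Cochains]
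For $p\ge1$ let $C^p$ be the space of polydifferential operators $A^{\ot p}\to A$ of finite order that vanish if one argument is $1$. In case \emph{(L)} we keep only the span of the operators $x^\alpha\,\partial^{\beta_1}a_1\cdots\partial^{\beta_p}a_p$ with all $\beta_i\neq0$ and $|\alpha|\le\sum|\beta_i|$. We write $V\subset C^1$ for the Lie algebra of derivations in $C^1$, and $\Lambda^p$ for the image of $V^{\ot p}$ in $\bigwedge^p_A\Der A$.
\end{definition}

In cases (S) and (R), $V=\Der A$ is a finitely generated projective $A$-module of rank $n$. In case (L), $V=igl(n)$ and $U(V)=\W$. The space $C=\bigoplus_{p\ge1}C^p$ is a differential graded algebra without unit. Its product is $(c\cup c')(a_1,\dots,a_{p+q})=c(a_1,\dots,a_p)\,c'(a_{p+1},\dots,a_{p+q})$ and its differential is
\begin{align*}
\delta c(a_0,\dots,a_p)={}&a_0\,c(a_1,\dots,a_p)+\sum_{i=1}^p(-1)^ic(\dots,a_{i-1}a_i,\dots)\\
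&+(-1)^{p+1}c(a_0,\dots,a_{p-1})\,a_p .
\end{align*}
We use two standard facts.
\begin{itemize}
\item[(F1)] Under composition, $C^1$ is a $\K$-algebra without unit generated by $V$. The space $C^p$ is spanned by cup products of elements of $C^1$.
\item[(F2)] The assignment $v_1\wedge\dots\wedge v_p\mapsto[v_1\cup\dots\cup v_p]$ is an isomorphism $\Lambda^p\to H^p(C)$ for all $p\geq 1$.
\end{itemize}
For (F1) in cases (S) and (R), recall that differential operators are generated by functions and vector fields, and that polydifferential operators are their tensor powers over $A$. A function coefficient can be absorbed into a vector field. Fact (F2) is the Hochschild--Kostant--Rosenberg theorem for polydifferential operators \cite{GR,Kontsevich,Yekutieli}.

In case (L), an admitted operator $x^\alpha\partial^\beta$ is a product of $|\beta|$ affine vector fields up to admitted terms of lower order, and the coefficient of an admitted $p$-cochain can be distributed over its $p$ factors. This gives (F1). Since $\delta$ preserves both $|\alpha|$ and $\sum|\beta_i|$, (F2) follows from case (R) by taking a direct summand.

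\begin{definition}[Star product]
A star product is an associative $\K[[h]]$-bilinear product $a*b=ab+\sum_{k\ge1}h^kB_k(a,b)$ on $A[[h]]$ with $B_k\in C^2$. Two star products are equivalent if an element of $\id+hC^1[[h]]$ intertwines them.
\end{definition}

Case (L) contains Kontsevich's star product \cite{Kontsevich} for every Poisson structure with coefficients of degree at most two. It thus covers canonical, Lie-type and quadratic spaces. Finally, a \emph{classical symmetry} is any homomorphism of Lie algebras $\g\to V$. It need not preserve a Poisson structure.

\section{A Hopf Algebra $\HH$ of Higher Vector Fields}

In this section we first study the relations among cup products of vector fields. We then define $\HH$ and show that it has a new element for each such relation, for each relation among relations, and so on.

\subsection{Relations among Vector Fields}

Fix $w\ge1$ and put $I=\{1,\dots,w-1\}$. Let $R$ be the kernel of $V\ot V\to\Lambda^2$. For $i\in I$ and $S\subset I$ define subspaces of $V^{\ot w}$ by
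\[
R_i=V^{\ot(i-1)}\ot R\ot V^{\ot(w-i-1)},\qquad R_S=\sum_{i\in S}R_i,\qquad R^S=\bigcap_{i\in S}R_i ,
\]
with $R_\emptyset=0$ and $R^\emptyset=V^{\ot w}$. Put $N_w=R^I$ and $N_0=\K$.

We have $V^{\ot w}/R_I=\Lambda^w$. In cases (S) and (R) this holds because $R$ contains all $av\ot v'-v\ot av'$ and all $v\ot v$. In case (L) write $V=P\ot Q$, where $P$ consists of the polynomials of degree at most one and $Q$ is spanned by the $\partial_i$. Then both sides equal $\mathrm{Sym}^wP\ot\bigwedge^wQ$. More generally, cut $\{1,\dots,w\}$ after every $i\in I\setminus S$ into blocks of sizes $w_1,\dots,w_k$. Then
\begin{equation}\label{blocks}
V^{\ot w}/R_S=\Lambda^{w_1}\ot\dots\ot\Lambda^{w_k},\qquad R^S=N_{w_1}\ot\dots\ot N_{w_k}.
\end{equation}

\begin{lemma}\label{koszul}
Form the complexes
\begin{gather}
V^{\ot w}\to\bigoplus_{|S|=1}V^{\ot w}/R_S\to\bigoplus_{|S|=2}V^{\ot w}/R_S\to\dots\to V^{\ot w}/R_I,\label{K1}\\
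R^I\to\dots\to\bigoplus_{|S|=2}R^S\to\bigoplus_{|S|=1}R^S\to V^{\ot w}\label{K2}
\end{gather}
from the natural projections and inclusions, with any signs that make all squares anticommute. The only cohomology of \eqref{K1} is $N_w$ at its left end. The only cohomology of \eqref{K2} is $\Lambda^w$ at its right end.
\end{lemma}

\begin{proof}
Call a basis \emph{adapted} to a family of subspaces if each of them is spanned by part of it. Suppose first that $V^{\ot w}$ has a basis adapted to the $R_i$. For a basis vector $e$ let $S(e)=\{i: e\in R_i\}$. Both complexes split into summands labelled by $e$. The summand of \eqref{K1} is a cube of copies of $\K$ indexed by the subsets of $I\setminus S(e)$. That of \eqref{K2} is a cube indexed by the subsets of $S(e)$. All edges are $\pm\id$, so a cube of positive dimension is the cone of an isomorphism and is acyclic. What remains are the $e\in R^I$ in \eqref{K1} and the $e\notin R_I$ in \eqref{K2}, as claimed.

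Next let $V=P\ot Q$ with $\dim Q=n$. Here either we are in case (L), or $V$ is a free module over an arbitrary commutative $\K$-algebra $A$ and $P=A$. Then
\[
R_i=Y_i\ot Q^{\ot w}+P^{\ot w}\ot Y_i' ,
\]
where $Y_i\subset P^{\ot w}$ is the kernel of the multiplication of the factors $i$ and $i+1$, and $Y'_i\subset Q^{\ot w}$ consists of the tensors symmetric in these factors. The tensor product of bases adapted to the $Y_i$ and to the $Y_i'$ is adapted to the $R_i$. This is the usual argument for Segre products.

A quadratic algebra with finitely many generators is Koszul if and only if its shifted relation spaces admit an adapted basis in every degree \cite[Ch.~1, Prop.~7.1 and Ch.~2, Thm.~4.1]{PP}. Exterior and symmetric algebras are Koszul. This provides the basis for the $Y_i'$, and for the $Y_i$ in case (L).

For $P=A$ choose a $\K$-basis $\mathcal B$ of $A$ containing $1$, and let $a^{(j)}\in A^{\ot w}$ denote $a$ placed in the $j$-th factor. Put $t_j(1)=1$, and $t_j(a)=a^{(j+1)}-a^{(j)}$ for $a\in\mathcal B\setminus\{1\}$. The $t_j(a)$ form a basis of $A^{\ot(j+1)}$ over $A^{\ot j}$. Hence the products
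\[
a_0^{(1)}\,t_1(a_1)\cdots t_{w-1}(a_{w-1}),\qquad a_j\in\mathcal B,
\]
form a $\K$-basis of $A^{\ot w}$. Multiplication of the factors $i$ and $i+1$ kills those with $a_i\ne1$. It maps the others bijectively to the corresponding basis of $A^{\ot(w-1)}$. So this basis is adapted to the $Y_i$.

It remains to pass from free to projective modules in cases (S) and (R). The map $V\ot V\to\bigwedge_A^2V$ is $A\ot A$-linear. So \eqref{K1} and \eqref{K2} are complexes of modules over the commutative ring $A^{\ot w}$, and their exactness at a given place can be tested at each prime ideal $\mathfrak P$ of this ring. Let $\mathfrak p_1,\dots,\mathfrak p_w$ be the preimages of $\mathfrak P$ under the $w$ inclusions of $A$, and let $A'$ be the localization of $A$ at the complement of their union. Localization at $\mathfrak P$ factors through the flat extension $A^{\ot w}\to A'^{\ot w}$. This extension turns our complexes into those of the $A'$-module $A'\ot_AV$. That module is projective of constant rank over a semilocal ring, hence free, and the previous case applies.
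\end{proof}

\subsection{The Hopf Algebra $\HH$}

Let $T=\bigoplus_{k\ge0}(C^1)^{\ot k}$. We write its elements as combinations of words $[D_1|\dots|D_k]$, with the empty word as $1$. The coproduct
\[
\Delta[D_1|\dots|D_k]=\sum_{i=0}^k[D_1|\dots|D_i]\ot[D_{i+1}|\dots|D_k]
\]
and the quasi-shuffle product, defined recursively by
\begin{equation}\label{qsh}
[D|u]\cdot[D'|u']=\big[D\,\big|\,u\cdot[D'|u']\big]+\big[D'\,\big|\,[D|u]\cdot u'\big]+\big[DD'\,\big|\,u\cdot u'\big],
\end{equation}
make $T$ a Hopf algebra \cite{NR}. The counit $\epsilon$ is the coefficient of the empty word. The coalgebra $T$ is \emph{connected}: every $u\in\ker\epsilon$ is killed by an iterate of $\overline\Delta u=\Delta u-u\ot1-1\ot u$. We write $\Delta^{(m)}$ for the iterated coproduct with $m$ output factors.

Define $\tau:T\to\mathrm{End}(A)$ by $\tau(1)=\id$, $\tau[D]=D$, and $\tau=0$ on longer words. By \eqref{qsh} it is an algebra map. Its failure to obey the Leibniz rule is the map $\theta:T\to C^2$,
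\[
\theta(u)(a,b)=\sum\tau(u_{(1)})(a)\;\tau(u_{(2)})(b)-\tau(u)(ab).
\]
Explicitly, $\theta[D]=\delta D$ and $\theta[D|D']=D\cup D'$, and $\theta$ vanishes on words of any other length.

\begin{defproposition}\label{defH}
Let $\HH$ be the kernel of
\[
\Theta=(\id\ot\theta\ot\id)\Delta^{(3)}:T\to T\ot C^2\ot T .
\]
Then $\HH$ is the largest subcoalgebra of $T$ on which $\theta$ vanishes. It is a connected Hopf algebra whose space of primitive elements is $V$, and $\tau$ makes $A$ a left $\HH$-module algebra.
\end{defproposition}

\begin{proof}
Coassociativity gives $(\id\ot\Theta)\Delta=(\Delta\ot\id\ot\id)\Theta$ and its mirror image. So $\Delta\HH\subset(T\ot\HH)\cap(\HH\ot T)=\HH\ot\HH$. The map $\theta=(\epsilon\ot\id\ot\epsilon)\Theta$ vanishes on $\HH$, and $\Theta$ vanishes on any subcoalgebra of $\ker\theta$. This proves the first claim.

For $u,v\in\HH$, applying the Leibniz rule twice gives
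\[
\tau(uv)(ab)=\sum\tau(u_{(1)}v_{(1)})(a)\;\tau(u_{(2)}v_{(2)})(b).
\]
Thus $\HH\cdot\HH$ is a subcoalgebra of $\ker\theta$ and lies in $\HH$. A connected bialgebra has an antipode. The primitive elements of $T$ are the $[D]$, and $[D]\in\HH$ means $\delta D=0$. Finally $\tau(u)(1)=\epsilon(u)$.
\end{proof}

Put $\Hb=\HH\cap\ker\epsilon$. Let $\HH_w$ and $\Hb_w$ consist of the elements of $\HH$ and $\Hb$ that involve only words of length at most $w$. We call this the \emph{weight} filtration and give tensor powers the total weight. All structure maps respect it. The top component of \eqref{qsh} is the commutative shuffle product, so
\begin{equation}\label{comm}
[\HH_w,\HH_{w'}]\subset\HH_{w+w'-1},
\end{equation}
and the same holds in every $\HH^{\ot p}$.

\begin{proposition}\label{symbols}
Taking the component of length $w$ gives an isomorphism $\HH_w/\HH_{w-1}\to N_w$.
\end{proposition}

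\begin{proof}
Consider the bar complex of $C$. It is spanned by words $[c_1|\dots|c_k]$ with $c_i\in C^{p_i}$. With $e_i=\sum_{j\le i}(p_j-1)$, such a word has degree $e_k$ and differential
\[
\sum_{i=1}^k(-1)^{e_{i-1}}[\dots|\delta c_i|\dots]+\sum_{i=1}^{k-1}(-1)^{e_i}[\dots|c_i\cup c_{i+1}|\dots].
\]
The complex starts in degree zero with $\Theta:T\to T\ot C^2\ot T$, so its zeroth cohomology is $\HH$.

Filter by the length $k$. This filtration is exhaustive and bounded below, so its spectral sequence converges. By (F2) and the K\"unneth formula the first page is $\bigoplus\Lambda^{p_1}\ot\dots\ot\Lambda^{p_k}$, and its differential multiplies neighbouring factors. By \eqref{blocks}, the part with $\sum p_i=w$ is the complex \eqref{K1}, graded by $|S|$. By Lemma \ref{koszul} the second page lies in degree zero and equals $N_w$ in length $w$. All later differentials raise the degree and therefore vanish.
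\end{proof}

In case (L) every $\HH_w$ is thus finite-dimensional. The Euler characteristic of \eqref{K1} gives
\[
\sum_{w\ge0}\dim(\HH_w/\HH_{w-1})\,t^w=\Big(\sum_{p=0}^n\binom np\binom{n+p}p(-t)^p\Big)^{-1}.
\]

\subsection{Representation of Tensor Powers of $\HH$ on $A$}

Let $\Delta_i$ denote the coproduct applied to the $i$-th tensor factor. The cobar complex of $\HH$ consists of the spaces $\Omega^p=\Hb^{\ot p}$ for $p\ge1$, with $\Omega^0=0$ and
\[
dy=1\ot y+\sum_{i=1}^p(-1)^i\Delta_iy+(-1)^{p+1}y\ot1=\sum_{i=1}^p(-1)^i\overline\Delta_iy .
\]
For $u_i\in\HH$ put
\[
\rho(u_1\ot\dots\ot u_p)(a_1,\dots,a_p)=\tau(u_1)(a_1)\cdots\tau(u_p)(a_p).
\]
Since $A$ is a module algebra, $\rho$ restricts to a map of complexes $\Omega\to C$. We write $\Omega_w$ for the subcomplex of weight at most $w$.

\begin{proposition}\label{acyclic}
\emph{(a)} If $y\in\Omega^p_w$ with $w>p$ and $dy\in\Omega_{w-1}^{p+1}$, then $y\in d\Omega^{p-1}_w+\Omega^p_{w-1}$.

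\emph{(b)} The map $\rho:\Omega\to C$ is surjective, and its kernel $J$ is acyclic.
\end{proposition}

\begin{proof}
By Proposition \ref{symbols} and \eqref{blocks},
\[
\Omega^p_w/\Omega^p_{w-1}=\bigoplus_{\substack{w_1+\dots+w_p=w\\ w_i\geq1}}N_{w_1}\ot\dots\ot N_{w_p}=\bigoplus_{|S|=w-p}R^S .
\]
The induced differential cuts one block into two, so $\Omega_w/\Omega_{w-1}$ is the complex \eqref{K2}. Lemma \ref{koszul} now gives (a). For $w=p$ we have $\Omega^p_{p-1}=0$. Hence $\Omega^p_p=V^{\ot p}$, which consists of cocycles, and $d\Omega^{p-1}_p=R_I$.

By (F2), every class in $H^p(C)$ is the image of a cocycle in $V^{\ot p}$. Conversely, let $y\in\Omega^p$ be a cocycle with $\rho(y)$ exact. Repeated use of (a) allows us to assume $y\in V^{\ot p}$. By (F2) its image in $\Lambda^p$ is zero. So $y\in R_I$, and $y$ is exact. Thus $\rho$ is an isomorphism on cohomology.

Since $V\subset\Hb$ and $\tau$ is multiplicative, (F1) shows that $\rho$ is surjective. The long exact sequence then gives $H(J)=0$.
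\end{proof}

\section{Representation of $U(\g)$ in $\HH$}

In this section we show that $\HH$ accommodates all classical symmetries. This follows from its universal property, which is the connected form of Sweedler's \cite{Sweedler}.

\begin{proposition}\label{universal}
Let $E$ be a connected coalgebra. Let $\sigma:E\to\mathrm{End}(A)$ be linear with $\sigma(1)=\id$, $\sigma(\ker\epsilon)\subset C^1$ and
\[
\sigma(u)(ab)=\sum\sigma(u_{(1)})(a)\;\sigma(u_{(2)})(b).
\]
Then there is a unique coalgebra map $f:E\to\HH$ with $\tau f=\sigma$. If $E$ is a Hopf algebra and $\sigma$ is an action, then $f$ is a Hopf algebra map.
\end{proposition}

\begin{proof}
The only coalgebra map $E\to T$ with $\tau f=\sigma$ is given by $f(1)=1$ and $f(u)=\sum_{k\ge1}\sigma^{\ot k}\overline\Delta{}^{(k)}u$ for $u\in\ker\epsilon$. Its image is a subcoalgebra of $\ker\theta$, hence lies in $\HH$. In the Hopf case, $u\ot v\mapsto f(uv)$ and $u\ot v\mapsto f(u)f(v)$ are coalgebra maps on $E\ot E$ with the same composition with $\tau$. By uniqueness they agree.
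\end{proof}

Every classical symmetry $\g\to V$ therefore gives a Hopf algebra map $U(\g)\to\HH$ compatible with the actions on $A$. A coalgebra map out of a connected coalgebra is injective if it is injective on primitive elements \cite{Sweedler}. So $U(\g)\subset\HH$ whenever $\g$ acts faithfully. In particular $U(V)\subset\HH$, and in case (L) this subalgebra is Koch's $\W$.

\section{Twisting}

We recall the notion of a twist, in the convention of \cite{Koch,Majid}, and then prove the main theorem.

\begin{definition}[Twist]
A twist of a Hopf algebra $\mathcal H$ is an element $\F\in(\mathcal H\ot\mathcal H)[[h]]$, equal to $1\ot1$ modulo $h$, such that
\[
\F_{12}\,\Delta_1\F=\F_{23}\,\Delta_2\F,\qquad(\epsilon\ot\id)\F=1=(\id\ot\epsilon)\F .
\]
Its gauge transform by $g\in1+h(\ker\epsilon)[[h]]$ is the twist $(g\ot g)\,\F\,\Delta(g^{-1})$.
\end{definition}

A twist of $\HH$ defines a Hopf algebra $\HH_\F$ over $\K[[h]]$, namely $\HH[[h]]$ with the coproduct $\Delta_\F=\F\Delta(\cdot)\F^{-1}$. It also defines the star product $*_\F=\rho(\F^{-1})$, and $(A[[h]],*_\F)$ is an $\HH_\F$-module algebra \cite{GZ,Majid}.

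\begin{theorem}\label{main}
In each of the cases \emph{(S)}, \emph{(R)} and \emph{(L)} the following holds.
\begin{itemize}
\item[\emph{(a)}] Every star product equals $*_\F$ for some twist $\F$ of $\HH$.
\item[\emph{(b)}] Two twists give the same star product if and only if they are related by a gauge transformation $g$ with $\tau(g)=\id$. The map $\F\mapsto*_\F$ induces a bijection from gauge classes of twists to equivalence classes of star products.
\item[\emph{(c)}] Every derivation $D\in C^1[[h]]$ of $*_\F$ equals $\tau(u)$ for a unique primitive element $u$ of $\HH_\F$.
\end{itemize}
\end{theorem}

\begin{proof}
For $y\in\HH^{\ot p}$ and $z\in\HH^{\ot q}$ put
\[
y\circ_iz=(\id^{\ot(i-1)}\ot\Delta^{(q)}\ot\id^{\ot(p-i)})(y)\cdot(1^{\ot(i-1)}\ot z\ot1^{\ot(p-i)}).
\]
For any bialgebra these operations obey the same associativity rules as the insertion of one multilinear map into another, that is, they form an operad \cite[Section 3]{RM}. As $A$ is a module algebra, $\rho(y\circ_iz)$ is $\rho(y)$ with $\rho(z)$ inserted as its $i$-th argument.

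We work with $\G=\F^{-1}$. The counit condition says that $\G\in1\ot1+h\Omega^2[[h]]$. The cocycle condition says that
\[
O(\G):=\G\circ_1\G-\G\circ_2\G
\]
vanishes. For any $\G\in1\ot1+h\Omega^2[[h]]$, applying $\epsilon$ to one of the three factors of $O=O(\G)$ gives $\G-\G=0$. So $O\in h\Omega^3[[h]]$. Moreover
\begin{equation}\label{pentagon}
\G\circ_2O-O\circ_1\G+O\circ_2\G-O\circ_3\G+\G\circ_1O=0,
\end{equation}
because each of the five bracketings of four arguments occurs twice, with opposite signs. For $y\in\Omega^2$ and $k\ge1$ we also have
\begin{equation}\label{variation}
O(\G+h^ky)\equiv O(\G)-h^k\,dy\pmod{h^{k+1}}.
\end{equation}

(a) Since $\rho$ is surjective, we can choose $\G\in1\ot1+h\Omega^2[[h]]$ with $\rho(\G)=*$. Associativity of $*$ means $\rho(O)=0$. Let $h^kO_k$ be the lowest term of $O$. Then $O_k\in J^3$, and the coefficient of $h^k$ in \eqref{pentagon} reads $dO_k=0$. By Proposition \ref{acyclic} there is $y\in J^2$ with $dy=O_k$. Replace $\G$ by $\G+h^ky$. This does not change $\rho(\G)$, and by \eqref{variation} it removes the term of order $h^k$ from $O$. The process converges $h$-adically to the inverse of a twist.

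(b) A gauge transformation replaces $\G$ by $\Delta(g)\,\G\,(g^{-1}\ot g^{-1})$, and $\tau(g)$ intertwines the old and the new star product. For $g=1+h^ku$ the change of $\G$ is $-h^kdu$ modulo $h^{k+1}$.

Let $\G$ and $\G'$ be inverse twists with $\rho(\G)=\rho(\G')$, and let $h^ky$ be the lowest term of $\G-\G'$. Then $y\in J^2$, and $dy=0$ by \eqref{variation}. So $y=du$ with $u\in J^1$. The element $g=1+h^ku$ has $\tau(g)=\id$ and makes $\G$ agree with $\G'$ modulo $h^{k+1}$. The product of these successive transformations converges, which proves the first statement. Every equivalence of star products is of the form $\tau(g)$, because $\tau(\Hb)=C^1$. Together with (a), this gives the bijection.

(c) Choose $u\in\Hb[[h]]$ with $\tau(u)=D$, and put
\[
Y=\Delta(u)\,\G-\G\,(u\ot1+1\ot u)\in\Omega^2[[h]].
\]
The element $u$ is primitive in $\HH_\F$ exactly when $Y=0$. Since $D$ is a derivation of $*_\F$, we have $Y\in J^2[[h]]$. For a parameter $\varepsilon$ with $\varepsilon^2=0$, the element $\G+\varepsilon Y$ is the transform of $\G$ by $1+\varepsilon u$, so $O(\G+\varepsilon Y)=0$. Hence the lowest term $h^kY_k$ of $Y$ is closed, and $Y_k=du'$ with $u'\in J^1$. Replacing $u$ by $u+h^ku'$ removes this term, and we iterate. The lowest term of the difference of two solutions is a cocycle in $J^1$, hence zero.
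\end{proof}

Thus, for any classical symmetry $\g$ and any star product, $U(\g)$ maps into a Hopf algebra $\HH_\F$ under which the star product is covariant. The commutation relations of $\g$ and its action on functions are unchanged, and $\Delta_\F(v)=v\ot1+1\ot v+O(h)$ for $v\in\g$. By (b), $\HH_\F$ and its action are determined by the star product up to isomorphism. In case (S), Kontsevich's classification \cite{Kontsevich} identifies the gauge classes of twists of $\HH$ with the formal Poisson structures $h\pi_1+h^2\pi_2+\dots$ modulo formal diffeomorphisms. In particular the symplectic surfaces excluded in \cite{BEWW} are quantized by twists of $\HH$.

\medskip
At $h=0$ the Hopf algebra $\HH_\F$ reduces to $\HH$. One may prefer a quantum symmetry that reduces to an enveloping algebra. We obtain one by attaching a factor $h^{w-1}$ to the elements of weight $w$. This is the rescaling of Drinfeld's quantum duality principle \cite{Drinfeld}, and the gauge fixing below follows the idea of the admissible twists of Enriquez and Halbout \cite{EH}.

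For $e\ge0$ let $E_e\subset\HH$ be spanned by $1$ and all products $u_1\cdots u_m$ with $u_i\in\Hb_{w_i}$ and $\sum(w_i-1)\le e$. Put $E_{-1}=0$, and give tensor powers the total filtration. The antipode preserves $\Hb_w$, and
\[
\overline\Delta\,\Hb_w\subset\sum_{i+j=w}\Hb_i\ot\Hb_j\subset E_{w-2}(\HH\ot\HH).
\]
So $E$ is a Hopf algebra filtration, and the image $\LL_e$ of $\Hb_{e+1}$ in $E_e/E_{e-1}$ consists of primitive elements. By \eqref{comm}, $\LL=\bigoplus_{e\ge0}\LL_e$ is a graded Lie algebra, with $\LL_0=V$. The map $U(\LL)\to\bigoplus_eE_e/E_{e-1}$ is onto by construction and injective on primitive elements. It is therefore an isomorphism. In case (L) each $\LL_e$ is finite-dimensional. We define
\[
\U^{(p)}=\Big\{\sum_{e\ge0}h^ey_e\;:\;y_e\in E_e(\HH^{\ot p})\Big\},\qquad\U=\U^{(1)},
\]
and regard $\U^{(p)}$ as the completed $p$-th tensor power of $\U$. Then $\U/h\U=\prod_eE_e/E_{e-1}$ is the completion of $U(\LL)$ by degree.

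\begin{theorem}\label{limit}
Every twist of $\HH$ is gauge equivalent to a twist $\F\in1\ot1+h\U^{(2)}$. For such a twist, $\U$ is a complete Hopf subalgebra of $\HH_\F$ that reduces modulo $h\U$ to the completion of $U(\LL)$ with its usual cocommutative coproduct. Hence every star product is covariant under a quantization of $U(\LL)$. In the classical limit, $\LL_0=V$ acts by vector fields and the ideal $\bigoplus_{e>0}\LL_e$ acts by zero.
\end{theorem}

\begin{proof}
Write $\G=\exp Z$ with $Z=\sum_{k\ge1}h^kZ_k$ and $Z_k\in\Omega^2$. Suppose that $Z_j$ has weight at most $j+1$ for all $j<k$. Take logarithms in the cocycle condition
\[
e^{\Delta_1Z}e^{Z\ot1}=e^{\Delta_2Z}e^{1\ot Z}.
\]
At order $h^k$, the Baker--Campbell--Hausdorff formula expresses $dZ_k$ through iterated commutators of images of $Z_{j_1},\dots,Z_{j_m}$, where $m\ge2$ and $\sum j_i=k$. By \eqref{comm} these commutators have weight at most $\sum(j_i+1)-(m-1)=k+1$. Since $k+1\geq2$, repeated use of Proposition \ref{acyclic}(a) gives $u\in\Hb$ with $Z_k-du\in\Omega^2_{k+1}$. The gauge transformation $1+h^ku$ replaces $Z_k$ by $Z_k-du$ and keeps the lower orders.

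In the limit we obtain $Z_k\in\Omega^2_{k+1}\subset E_{k-1}(\HH\ot\HH)$ for all $k$. So $Z\in h\U^{(2)}$, and $e^{\pm Z}\in1\ot1+h\U^{(2)}$. It follows that $\Delta_\F$ maps $\U$ to $\U^{(2)}$ and agrees with $\Delta$ modulo $h\U^{(2)}$. The twisted antipode is the old one conjugated by an element of $1+h\U$, so it preserves $\U$. An element $\sum h^ey_e$ acts on $A$ as $\tau(y_0)$ modulo $h$. Finally, by Theorem \ref{main} any star product is equivalent to such a $*_\F$. Transporting the action along the equivalence does not change it modulo $h$.
\end{proof}

\section{Deformation of Lie-Type Spaces}

In this section $\kk$ is a Lie algebra with basis $x_1,\dots,x_n$, and $A=\K[x_1,\dots,x_n]$ is its symmetric algebra. We consider star products with
\begin{equation}\label{lietype}
x_i*x_j-x_j*x_i=h\,[x_i,x_j]_\kk+O(h^2).
\end{equation}
We first record why cocommutative Hopf algebras such as $\W$ or $U(\Der A)$ cannot produce them in general. The ingredients are familiar: see \cite{Bai} for the relation between $r$-matrices and pre-Lie algebras, \cite{Helmstetter} for the semisimple case, and \cite{BM1} for a parallel obstruction to differential calculi.

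\begin{proposition}\label{nogo}
Suppose that a product satisfying \eqref{lietype} is induced by a twist of a cocommutative Hopf algebra over which $A$ is a module algebra. Then there is a representation $x\mapsto\lambda_x$ of $\kk$ on itself with $\lambda_xy-\lambda_yx=[x,y]_\kk$, that is, a pre-Lie structure. In particular a nonzero $\kk$ is not semisimple.
\end{proposition}

\begin{proof}
The element $\F_{21}\F^{-1}=1+hr+\dots$ is a triangular structure on the twisted Hopf algebra \cite{Majid}. By its axioms at first order, $r$ is a skew tensor of primitive elements. By the Yang--Baxter equation at second order,
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .
\]
Primitive elements act as derivations, so we may replace $r$ by its image in $\Der A\ot\Der A$. Applied to $(x_i,x_j)$ it gives $[x_i,x_j]_\kk$.

Give $x^\alpha\partial_j$ the degree $|\alpha|-1$. The component of $r$ of degree $-2$ vanishes, since the bracket has no constant term. The component of degree $-1$ has the form $\sum_i(\partial_i\ot\lambda_{x_i}-\lambda_{x_i}\ot\partial_i)$ with linear vector fields $\lambda_{x_i}$, and $\lambda_xy-\lambda_yx=[x,y]_\kk$. Being the lowest component, it solves the equation above by itself. Take the terms with constant vector fields in the first two factors, and evaluate these factors on $x,y\in\kk$. The result is $[\lambda_x,\lambda_y]=\lambda_{[x,y]}$.

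Thus the identity of $\kk$ is a 1-cocycle for $\lambda$. If $\kk$ is semisimple, Whitehead's lemma gives $z\in\kk$ with $\lambda_xz=x$ for all $x$. Then $\lambda_z-\mathrm{ad}_z=\id$. But the left side is traceless, because $\kk=[\kk,\kk]$.
\end{proof}

We now construct a twist for every $\kk$, in the Hopf algebra $\HH$ of case (L). From here on $p,q\in\kk$ denote momenta, $p=\sum p_ix_i$. For a polynomial map $\xi=\sum_j\xi_j\,x_j:\kk\to\kk$ with $\xi(0)=0$, expand
\[
\xi(p+q)-\xi(p)=\sum_\beta p^\beta\,\xi^{[\beta]}(q).
\]
There are elements $X_\xi\in\Hb$, linear in $\xi$, with
\begin{equation}\label{Xxi}
\tau(X_\xi)=\sum_jx_j\,\xi_j(\partial),\qquad\Delta X_\xi=X_\xi\ot1+\sum_\beta\partial^\beta\ot X_{\xi^{[\beta]}} .
\end{equation}
To see this, adjoin symbols $X_\xi$ with this coproduct to the coalgebra $\K[\partial_1,\dots,\partial_n]$. Both iterated coproducts of $X_\xi$ have three groups of terms, which encode $\xi(p)$, $\xi(p+q)-\xi(p)$ and $\xi(p+q+q')-\xi(p+q)$. So we obtain a coalgebra. It is connected because $\overline\Delta$ lowers polynomial degrees. The Leibniz rule is immediate on the plane waves $e_p=\exp(\sum p_ix_i)$, whose Taylor coefficients in $p$ span $A$. Now apply Proposition \ref{universal}.

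For linear $\xi$ the $X_\xi$ are the linear vector fields of $\W$. The coproduct \eqref{Xxi} is of the bicrossproduct type \cite{CM,Majid} that arises from splitting a diffeomorphism, here of momentum space, into a translation and a map fixing the origin.

Let
\[
p\bullet q=h^{-1}\log(e^{hp}e^{hq})=p+q+\tfrac h2[p,q]+\dots
\]
be the rescaled Baker--Campbell--Hausdorff series, and put $\varphi_p(q)=p\bullet q-p$. Substitution of $\varphi_p(q)$ for $q$ is an automorphism of $\K[p,q][[h]]$ that equals the identity modulo $h$. Its logarithm is a vector field in the variable $q$,
\[
\zeta_p(q)=\sum_\beta p^\beta\zeta^\beta(q)=\frac h2[p,q]-\frac{h^2}{24}[p,[p,q]]+\frac{h^2}{12}[q,[q,p]]+O(h^3),
\]
which is polynomial at each order of $h$. Since $\varphi_p(0)=0$ and $\varphi_0=\id$, we have $\zeta^\beta(0)=0$ and $\zeta^0=0$.

\begin{theorem}\label{lie}
For every finite-dimensional Lie algebra $\kk$, the element
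\[
\F=\exp\Big(-\sum_\beta\partial^\beta\ot X_{\zeta^\beta}\Big)
\]
is a twist of $\HH$. It induces Gutt's star product \emph{\cite{Gutt}}, $e_p*e_q=e_{p\bullet q}$. The twisted coproducts are
\begin{align*}
\Delta_\F(\partial_i)&=\big((\partial\ot1)\bullet(1\ot\partial)\big)_i,\\
\Delta_\F(X_\xi)&=X_\xi\ot1+\sum_\beta\partial^\beta\ot X_{\eta^\beta},
\end{align*}
where, with $\psi=\id+\varepsilon\xi$,
\[
\sum_\beta p^\beta\eta^\beta(q)=\frac d{d\varepsilon}\Big|_{\varepsilon=0}\big(-\psi(p)\big)\bullet\psi(p\bullet q).
\]
\end{theorem}

\begin{proof}
The component of length $m$ of $u\in\HH$ is the projection of $\tau^{\ot m}\Delta^{(m)}u$ to $(C^1)^{\ot m}$. So $\HH$ acts faithfully on $\bigoplus_{m\geq0}A^{\ot m}$, and identities in tensor powers of $\HH$ can be checked on tensor powers of this module.

Call a sequence $\gamma=(s_1,\dots,s_m)$ of formal momenta a \emph{path} with vertices $s_j$ and endpoint $s_m$. The empty path has endpoint $0$. Put
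\[
e_\gamma=e_{s_1}\ot e_{s_2-s_1}\ot\dots\ot e_{s_m-s_{m-1}} .
\]
The Taylor coefficients of $e_\gamma$ span $A^{\ot m}$. Iterating \eqref{Xxi} gives
\[
\partial^\beta e_\gamma=s_m^\beta\,e_\gamma,\qquad X_\xi\,e_\gamma=\sum_{j=1}^m\xi(s_j)\cdot\frac{\partial}{\partial s_j}\,e_\gamma .
\]
So $X_\xi$ moves every vertex along $\xi$. The action of $\HH$ commutes with differential operators in the momenta. Exponentiating, we find for $\G=\F^{-1}$ and a path $\gamma$ with endpoint $p$ that
\begin{equation}\label{paths}
\G(e_\gamma\ot e_{\gamma'})=e_\gamma\ot e_{\varphi_p(\gamma')},
\end{equation}
where $\varphi_p$ is applied to each vertex. Note also that $e_\gamma\ot e_{\gamma'}$ belongs to the concatenated path $(\gamma,\,p+\gamma')$.

Let $\gamma'$ have endpoint $q$. Let $s$ be a vertex of $\gamma'$, and $t$ a vertex of a third path $\gamma''$. We apply both sides of the cocycle condition to $e_\gamma\ot e_{\gamma'}\ot e_{\gamma''}$. Neither side moves $\gamma$.

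In $(\Delta_1\G)\,\G_{12}$, the factor $\G_{12}$ sends $s$ to $p\bullet s-p$. The first two paths together now end at $p\bullet q$, so $\Delta_1\G$ sends $t$ to $(p\bullet q)\bullet t-p\bullet q$.

In $(\Delta_2\G)\,\G_{23}$, the factor $\G_{23}$ sends $t$ to $q\bullet t-q$. The last two paths together now have the vertices $s$ and $q\bullet t$. The factor $\Delta_2\G$ sends these to $p\bullet s-p$ and $p\bullet(q\bullet t)-p$. Subtracting the new endpoint $p\bullet q-p$ of the second path, we find the vertex $p\bullet(q\bullet t)-p\bullet q$ in the third.

The two results agree because $\bullet$ is associative. The counit condition holds because the exponent lies in $\Omega^2[[h]]$. For paths with one vertex, \eqref{paths} gives $e_p*e_q=e_p\,e_{p\bullet q-p}=e_{p\bullet q}$.

Finally we compute $\Delta_\F(u)=\G^{-1}\Delta(u)\G$. After $\G$ has acted, the concatenated path is $(\gamma,\,p\bullet\gamma')$. Its endpoint is $p\bullet q$, which gives $\Delta_\F(\partial_i)$. For $\varepsilon^2=0$, the element $\Delta(1+\varepsilon X_\xi)$ applies $\psi$ to all its vertices. Then $\G^{-1}$ produces the two paths $\psi(\gamma)$ and $(-\psi(p))\bullet\psi(p\bullet\gamma')$. The coefficient of $\varepsilon$ is the stated formula.
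\end{proof}

As an example take $\kk=su(2)$, with $[x_i,x_j]_\kk=\epsilon_{ijk}x_k$ and summation over repeated indices. By Proposition \ref{nogo}, no twist by ordinary vector fields produces this space. Write $X_{j;kl}$ for $X_\xi$ with $\xi(q)=q_kq_l\,x_j$. It acts as $x_j\partial_k\partial_l$ and has the noncocommutative coproduct
\[
\Delta X_{j;kl}=X_{j;kl}\ot1+1\ot X_{j;kl}+\partial_k\ot x_j\partial_l+\partial_l\ot x_j\partial_k .
\]
Theorem \ref{lie} gives
\begin{align*}
-\log\F={}&\frac h2\,\epsilon_{ijk}\,\partial_i\ot x_k\partial_j-\frac{h^2}{24}\big(\partial_i\partial_j\ot x_i\partial_j-\partial_i\partial_i\ot x_j\partial_j\big)\\
&+\frac{h^2}{12}\,\partial_i\ot\big(X_{j;ji}-X_{i;jj}\big)+O(h^3).
\end{align*}
The first line lies in $\W\ot\W$, and the new generators enter in the second. For the classical symmetry $\g=gl(3)$, a matrix $\xi$ acquires the coproduct
\[
\Delta_\F(X_\xi)=X_\xi\ot1+1\ot X_\xi+\frac h2\,\epsilon_{ijk}\,\big(\xi+\xi^{\mathsf T}-(\mathrm{tr}\,\xi)\,\id\big)_{lk}\;\partial_i\ot x_l\partial_j+O(h^2).
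\]
Rotations are automorphisms of $\bullet$, so they remain primitive to all orders.

\section{Closing Remarks}

Koch's proposal to use star products as twists works for every star product, once the enveloping algebra of vector fields is replaced by $\HH$. Some noncocommutative enlargement is necessary, by Proposition \ref{nogo} and \cite{BEWW}. This one loses no star products and introduces no spurious gauge classes of twists.

Our results are formal in $h$. Outside the Lie-type case the twist is given by the recursion in the proof of Theorem \ref{main}, not by a closed formula. As in \cite{Koch}, the twisted coproduct of $U(\g)$ closes in general only in the larger Hopf algebra. We have constructed an action on functions, and we claim neither a triangular structure on $\HH_\F$ nor an action on differential forms. Associative differential calculi are subject to obstructions of their own \cite{BM1}.

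\end{document}
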